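\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\pparagraph}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\mpc}{\mathsf{MPC}}
\newcommand{\ampc}{\mathsf{AMPC}}
\newcommand{\OCTC}{\textnormal{\textsc{1v2-Cycle}}}
\newcommand{\OCKC}{\textnormal{\textsc{1vk-Cycle}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bias}{bias}

\begin{document}

\title{A short proof of the \OCTC{} lower bound \\ for adaptive Massively Parallel Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charikar, Ma, and Tan (2020) proved that adaptive Massively Parallel Computation with I/O capacity $S=n^\eps$ needs $\Omega(1/\eps)$ rounds to tell one $n$-cycle from two $(n/2)$-cycles. Their proof passes through polynomial degree, query complexity, and approximate certificate complexity. We derive the theorem from two elementary facts, with no outside results:
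\begin{itemize}
\item[$\circ$] If the contents of $t$ memory locations distinguish two input distributions after some round, then the contents of at most $tS^2$ locations distinguish them before that round.
\item[$\circ$] A classical encoding of parity gives a random one-cycle graph and a random two-cycle graph that look identical on any set of fewer than $n/2$ input bits.
\end{itemize}
The resulting bound of $\frac12\log_S(n/2)$ rounds improves the original constants. It holds for every error probability below $1/2$, and assumes nothing about inputs outside the promise.
\end{abstract}

\section{Introduction}

Platforms such as MapReduce process a large input by spreading it over many machines that communicate in synchronous rounds. The {\sl Massively Parallel Computation} ($\mpc$) model~\cite{KSV,BKS} is the usual abstraction of these platforms. Local computation is free, each machine may exchange only $S$ units of data per round, and one tries to minimize the number of rounds. The parameter $S$ is called the {\sl I/O capacity}.

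\pparagraph{Our contribution.} We give a short, self-contained proof of the main theorem of Charikar, Ma, and Tan~\cite{CMT}, an asymptotically optimal round lower bound in the adaptive version of this model. The proof consists of Lemmas~\ref{lem:round} and~\ref{lem:input}, and it treats deterministic and randomized algorithms together.

\subsection{Background and motivation}

\noindent{\bf The \OCTC{} problem.} The input is an $n$-vertex graph, promised to be either a single cycle (answer $1$) or two disjoint cycles of length $n/2$ (answer $0$). With polynomially many machines and $S=n^\eps$, the problem is conjectured to need $\Omega_\eps(\log n)$ rounds of $\mpc$; see~\cite{YV}. For connectivity of general graphs, Roughgarden, Vassilvitskii, and Wang~\cite{RVW} proved an unconditional $\Omega(1/\eps)$ bound by representing $\mpc$ computations as low-degree polynomials.

\pparagraph{Adaptivity and the lower bound of~\cite{CMT}.} In the {\sl adaptive} model $\ampc$ of Behnezhad et al.~\cite{BDE}, a machine reads the previous round's output from a shared memory, choosing each query after seeing the earlier responses. They solved \OCTC{} in $O(1/\eps)$ randomized rounds of this model. Charikar, Ma, and Tan showed that this is the right order.

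\begin{theorem*}[\cite{CMT}]
In $\ampc$, \OCTC{} needs at least $\frac13\log_S(n/32)$ rounds deterministically, and at least $\frac16\log_S(n/8)$ rounds with error $1/6$. For $S=n^\eps$, both bounds are $\Omega(1/\eps)$.
\end{theorem*}

Their proof, the only one we know of, has three stages. First, an $R$-round deterministic algorithm is turned into a Boolean-valued polynomial of degree at most $S^{2R}$ on the whole cube. Second, a theorem of Midrij\=anis~\cite{Mid} turns the polynomial into a decision tree of depth at most $2S^{6R}$. Third, shallow trees are ruled out. The deterministic bound uses an adversary argument based on the theorems of Dirac and Hall, and the randomized bound uses a counting argument for approximate certificate complexity.

\subsection{This work}

We work in the model of~\cite{CMT}, with no limit on the number of machines, and prove the following.

\begin{theorem}[$\ampc$ lower bound for \OCTC]\label{thm:main}
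Let $n\ge 6$ be even and $S\ge2$. Every deterministic or randomized $\ampc$ algorithm with I/O capacity $S$ that solves \OCTC{} with error less than $1/2$ uses at least $\frac12\log_S(n/2)$ rounds. For $S=n^\eps$, this is at least $1/(4\eps)$.
\end{theorem}

This implies both bounds quoted above. We bypass, and do not reprove, the query and certificate complexity bounds of~\cite{CMT}, which are of interest in their own right.

\subsubsection{Extensions and implications}

The same proof covers \OCKC{}, also treated in~\cite{CMT}, in which the $0$-instances consist of $k$ disjoint cycles of length $n/k$.

\begin{theorem}[$\ampc$ lower bound for \OCKC]\label{thm:k}
Let $k\ge2$ divide $n$, with $n/k\ge3$, and let $S\ge2$. Every deterministic or randomized $\ampc$ algorithm with I/O capacity $S$ that solves \OCKC{} with error less than $1/2$ uses at least $\frac12\log_S(n/k)$ rounds. This is $\Omega(1/\eps)$ when $S=n^\eps$ and $k=O(n^\delta)$ for a constant $\delta<1$.
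\end{theorem}

\subsubsection{Our approach and techniques}

We run the algorithm on a random $0$-instance and on a random $1$-instance. At the end, the key holding the answer has different distributions in the two runs. We trace this difference back to the input.

It is easy to certify that a machine {\sl did} write to a key: list the at most $S$ responses it received. The obstacle is certifying that {\sl no other} machine wrote there, since there may be arbitrarily many others. We avoid it by taking a largest configuration of writers whose probability differs in the two runs. Larger configurations contribute equally to both runs, so the condition ``and no other machine wrote'' can be dropped.

\pparagraph{Sources of the ideas.} The encoding of parity as one or two cycles is not new. It appears in D\"urr, Mhalla, and Lei~\cite[Section 4]{DML} (subsumed by~\cite{DHHM}), who credit Henzinger and Fredman~\cite{HF}. We use its natural version modulo $k$.

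Distributions that agree on every small set of coordinates were studied by Bogdanov, Ishai, Viola, and Williamson~\cite{BIVW} under the name {\sl bounded indistinguishability}, a notion dual to approximate degree. In this sense Lemma~\ref{lem:round} is a dual form of the degree bound of~\cite[Section 3]{CMT}, which builds on~\cite{RVW}, and it has the same factor $S^2$ per round. One extremal choice replaces their construction of two families of polynomials, with its sums over assignments of values to machines and its downward induction on multisets. Their second and third stages are not needed at all.

The obstacle that a processor can convey information by not writing goes back to Cook, Dwork, and Reischuk~\cite{CDR}. Dietzfelbinger, Kuty\l{}owski, and Reischuk~\cite{DKR} used polynomial degree to prove PRAM lower bounds, including bounds for parity with unbounded error and for machines with few simultaneous writers per cell.

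\section{The $\ampc$ model}

We follow the specification in~\cite[Section 2]{CMT}. There are data stores $\D_0,\D_1,\dots$, each holding a possibly empty multiset of values under every key. The store $\D_0$ holds the input, which is an adjacency matrix: each pair of vertices has a key whose single value says whether that pair is an edge. In round $r\ge1$, each machine reads from $\D_{r-1}$ and writes key-value pairs to $\D_r$. A read names a key and returns the entire multiset under it.

We use only two consequences of the capacity constraints of~\cite{CMT}:
\begin{itemize}
\item[(R)] In each round, each machine makes at most $S$ queries.
\item[(W)] In each round, at most $S$ machines write under any one key.
\end{itemize}
Indeed, their model charges every query at least one unit out of a budget of $S$, and allows at most $S$ values under a key, counted with multiplicity. They also impose the latter limit on inputs that violate the promise. We need (R) and (W) only on {\sl valid} inputs, those satisfying the promise.

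\pparagraph{Deterministic algorithms.} The {\sl query sequence} of a machine in a round is the full list $z=((\kappa_1,W_1),\dots,(\kappa_s,W_s))$ of the keys it asks for and the multisets it receives. For a given machine and round, the responses received so far in that round determine the next query or the decision to stop. The full query sequence determines what the machine writes. The algorithm {\sl outputs} $b$ if its last store holds exactly $\{b\}$ under the key \textsc{answer}.

\pparagraph{Randomized algorithms.} An $R$-round randomized algorithm draws, independently of the input, a deterministic algorithm with at most $R$ rounds, and runs it. It has error less than $1/2$ if, on every valid input, it outputs the right answer with probability greater than $1/2$. Deterministic algorithms are a special case.

\section{Efficient $\ampc$ Algorithms Imply Small Biased Tests}

In this section we trace a difference in the output back to a difference in a few input bits. Fix two random valid inputs $X_0$ and $X_1$. An {\sl event} is a subset of the finite set of valid inputs.

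\begin{definition}[Bias and tests]
The {\sl bias} of an event $E$ is
\[ \bias(E)=\Pr[X_1\in E]-\Pr[X_0\in E], \]
and $E$ is {\sl biased} if $\bias(E)\neq0$. Given a deterministic algorithm, a {\sl $t$-test on $\D_r$} is an event defined by a conjunction of at most $t$ conditions of the form ``$\D_r$ holds exactly the multiset $W$ under the key $\kappa$.'' Here $W$ may be empty.
\end{definition}

Note that bias is additive over disjoint unions.

\begin{lemma}[Going back one round]\label{lem:round}
Fix a deterministic algorithm and a round $r\ge1$. If some $t$-test on $\D_r$ is biased, then some $tS^2$-test on $\D_{r-1}$ is biased.
\end{lemma}

\begin{proof}
Let $E$ be a biased $t$-test on $\D_r$, and let $K$ be the set of keys it mentions. For a valid input $x$, record who writes to these keys in round $r$, and why:
\[ T(x)=\{(v,z) : \text{machine $v$ has query sequence $z$ and writes under some key in $K$}\}. \]
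By (W), $|T(x)|\le tS$. Since $T(x)$ determines everything stored under $K$ in $\D_r$, the event $E$ is a disjoint union of events $\{T=A\}$, and so at least one such event is biased.

Among {\sl all} sets $A$ for which $\{T=A\}$ is biased, choose one of maximum size. Strict supersets of $A$ then contribute no bias, so
\[ \bias(T\supseteq A)=\sum_{B\supseteq A}\bias(T=B)=\bias(T=A)\ne0, \]
where the sum is over the finitely many values $B$ of $T$ that contain $A$.

It remains to check that $\{T\supseteq A\}$ is a $tS^2$-test on $\D_{r-1}$. A biased event is nonempty, so $A$ is a value of $T$. Hence $|A|\le tS$, and for each $(v,z)\in A$, the list $z=((\kappa_1,W_1),\dots,(\kappa_s,W_s))$ is a full query sequence after which $v$ writes under $K$. It follows that
\[ (v,z)\in T(x)\iff \text{on input $x$, the store $\D_{r-1}$ holds exactly $W_j$ under $\kappa_j$ for $j=1,\dots,s$.} \]
The forward direction is immediate. For the converse, having received $W_1,\dots,W_{j-1}$, machine $v$ asks for $\kappa_j$ and receives $W_j$, so it follows $z$ to the end and writes under $K$. By (R), $s\le S$. Taking the conjunction over all $(v,z)\in A$ describes $\{T\supseteq A\}$ by at most $tS\cdot S$ conditions.
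\end{proof}

\begin{corollary}\label{cor:rounds}
If an $R$-round randomized algorithm outputs $1$ with different probabilities on $X_0$ and on $X_1$, then some $S^{2R}$-test on $\D_0$ is biased.
\end{corollary}

\begin{proof}
By averaging, some deterministic algorithm with at most $R$ rounds also outputs $1$ with different probabilities on $X_0$ and $X_1$. For this algorithm, ``the output is $1$'' is a biased $1$-test on the last store. Apply Lemma~\ref{lem:round} once per round.
\end{proof}

\section{Round Lower Bound for \OCTC{} via Parity}

We now choose $X_0$ and $X_1$ so that no small test on the input is biased. We do this for \OCKC{}; the case $k=2$ is the parity encoding of~\cite{HF,DML}.

\begin{lemma}[Hard distributions]\label{lem:input}
Let $n=km$ with $k\ge2$ and $m\ge3$. There are a random $0$-instance $X_0$ and a random $1$-instance $X_1$ of \OCKC{} such that no $t$-test on $\D_0$ with $t<m$ is biased.
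\end{lemma}

\begin{proof}
Identify the vertices with $\Z_m\times\Z_k$, viewed as $m$ columns arranged in a ring. For $y=(y_0,\dots,y_{m-1})\in\Z_k^m$, let $G_y$ be the graph with edges
\[ \{(i,a),\ (i+1,\,a+y_i)\}\qquad (i\in\Z_m,\ a\in\Z_k). \]
Consecutive columns are joined by a perfect matching and $m\ge3$, so $G_y$ is simple and $2$-regular. Walking forward from $(0,a)$, we first return to column $0$ after $m$ steps, at $(0,a+\sum_i y_i)$. Thus $G_y$ consists of $k$ cycles of length $m$ if $\sum_i y_i=0$, and of one cycle of length $n$ if $\sum_i y_i=1$. For $b\in\{0,1\}$, let $X_b=G_y$, where $y$ is uniform subject to $\sum_i y_i=b$ in $\Z_k$.

The adjacency bit of a pair of vertices in columns $i$ and $i+1$ depends only on $y_i$, and all other keys of $\D_0$ have constant contents. So a test with fewer than $m$ conditions depends on a fixed set of at most $m-1$ coordinates of $y$. Any $m-1$ coordinates are jointly uniform for either value of $b$, since each assignment to them has exactly one completion with sum $b$. Hence the test is not biased.
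\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:k}]
Take $X_0$ and $X_1$ from Lemma~\ref{lem:input}. An $R$-round algorithm with error less than $1/2$ outputs $1$ with probability greater than $1/2$ on $X_1$, and less than $1/2$ on $X_0$. By Corollary~\ref{cor:rounds}, some $S^{2R}$-test on $\D_0$ is biased. Lemma~\ref{lem:input} forces $S^{2R}\ge n/k$, that is,
\[ R\ge\tfrac12\log_S(n/k). \]
For $S=n^\eps$, the right side equals $(1-\log_n k)/(2\eps)$. This is at least $1/(4\eps)$ when $k=2$, and at least $(1-\delta-o(1))/(2\eps)$ when $k=O(n^\delta)$.
\end{proof}

\end{document}
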